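\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{opm}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title[Belyi's theorem for non-uniruled varieties]{Belyi's theorem for varieties which are not uniruled}
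\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complex projective variety which is not uniruled is birational to a variety over $\Qbar$ if and only if one of its smooth projective models has a Lefschetz function with at most three critical values. No condition is imposed on the Lefschetz pencil, and ``birational'' cannot be replaced by ``isomorphic'', even for threefolds of general type. The criterion does hold up to isomorphism for all smooth complete intersections, and for all smooth projective varieties if one uses hypersurface sections of degree at least two. The proofs rest on rigidity theorems for pencils with fixed critical values.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies to what extent the critical values of a Lefschetz pencil control the field of definition of a complex projective variety.

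The model is Belyi's theorem \cite{Belyi}. Together with its converse, which goes back to Weil and Grothendieck, it says that the smooth projective complex curves definable over $\Qbar$ are exactly the covers of $\PP^1$ with at most three branch points. In higher dimension, Gonz\'alez-Diez \cite{GD08} replaced covers by \emph{Lefschetz functions}, that is, Lefschetz pencils $X\dashrightarrow\PP^1$ followed by non-constant maps $\PP^1\to\PP^1$. For minimal non-ruled surfaces he proved the following statement (see also \cite{Dolce}).
\begin{itemize}
\item[$(*)$] The variety $X$ can be defined over $\Qbar$ if and only if it has a Lefschetz function with at most three critical values.
\end{itemize}
Javanpeykar \cite[Theorem 1.1]{Jav} proved $(*)$ for smooth complete intersections of general type of any dimension.

One would like $(*)$ to hold for all smooth projective varieties, or at least for those of general type. We will see that it fails for varieties of general type in every dimension $\geq 3$ (Remark \ref{ex:blowup}). Our main result is that its birational version holds for all varieties which are not uniruled. Call a variety \emph{birationally defined over $\Qbar$} if it is birational to a variety which can be defined over $\Qbar$.

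\begin{thm}\label{thm:A}
Let $X$ be a projective variety over $\CC$ which is not uniruled. The following are equivalent:
\begin{enumerate}
\item $X$ is birationally defined over $\Qbar$;
\item some smooth projective variety birational to $X$ has a Lefschetz function with at most three critical values.
\end{enumerate}
\end{thm}

For a pencil of sections of a line bundle $L$ on a smooth projective variety $X$, the proof only needs $K_X+2L$ to be big. This hypothesis is sharp: in every dimension $n\geq3$ there are counterexamples with $K_X+2L$ semi-ample of Iitaka dimension $n-1$ (Remark \ref{ex:ruled}).

Our second theorem recovers the variety itself and allows it to be uniruled. A pencil of sections of $L$ has \emph{level $d$} if $L\cong A^{\otimes d}$ with $A$ very ample, and we use the same term for the Lefschetz functions built from it. Pencils of hypersurface sections of degree $d$ have level $d$. Every Lefschetz pencil has level one.

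\begin{thm}\label{thm:B}
Let $X$ be a smooth projective variety over $\CC$ and let $d\geq 2$. The following are equivalent:
\begin{enumerate}
\item $X$ can be defined over $\Qbar$;
\item $X$ has a Lefschetz function of level $d$ with at most three critical values.
\end{enumerate}
If $X$ is a complete intersection, the equivalence also holds for $d=1$.
\end{thm}

The bound $d\geq2$ does not depend on $X$ or its dimension, and it is optimal by Remark \ref{ex:blowup}. The last assertion removes the words ``of general type'' from Javanpeykar's theorem.

For varieties with a good minimal model, such as varieties of general type \cite{BCHM}, the pencil need not come from a projective embedding, and its critical points may degenerate.

\begin{thm}\label{thm:C}
Let $X$ be a smooth projective variety over $\CC$ which has a good minimal model. The following are equivalent:
\begin{enumerate}
\item $X$ is birationally defined over $\Qbar$;
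\item some smooth projective variety birational to $X$ has a morphism to $\PP^1$ whose critical points are simple (of type $A$, $D$ or $E$) and whose critical values lie in $\PP^1(\Qbar)$.
\end{enumerate}
If $K_X$ is nef, these conditions hold if and only if $X$ can be defined over $\Qbar$.
\end{thm}

Here ``simple'' cannot be weakened to ``isolated'' (Remark \ref{ex:quartic}). We also prove a finiteness theorem in which only the critical values are fixed, and not the Hilbert polynomial or the dimension (Corollary \ref{cor:finite}). The case which we leave open is described in Remark \ref{rem:open}.

As in \cite{GD08,Jav}, the problem is to show that a pencil cannot move while its critical values stay fixed. In \cite{Jav} this is deduced from the infinitesimal Torelli theorem for the fibres and the irreducibility of the vanishing cohomology. The rigidity theorems of Zhang \cite{Zhang} and Sun--Yu--Zuo \cite{SYZ} for Calabi--Yau families also depend on a Torelli theorem. In our setting there is none, and the pencils in Theorem \ref{thm:A} need not be rigid.

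We prove instead that they are \emph{birationally} rigid. For this we adapt the method by which Viehweg and Zuo \cite{VZ}, building on the iterated Kodaira--Spencer maps of Kov\'acs \cite{Kov}, treat smooth families over $\PP^1$. Our families have many singular fibres. The point is that, once the class of a deformation with fixed critical values has been applied, further Kodaira--Spencer maps along $\PP^1$ acquire no poles at these fibres. Comparing with positivity theorems of Kawamata \cite{Kaw} and Kov\'acs--Patakfalvi \cite{KP} then gives birational rigidity. For Theorem \ref{thm:B} we apply Le Potier's vanishing theorem to the Koszul complex of the jet bundle, familiar from Cayley's method for discriminants \cite[Chapter 2]{GKZ}.

\subsection*{Conventions}
Varieties are integral, quasi-projective and, unless otherwise stated, complex. Those which carry pencils, including $X$ in the theorems above, have positive dimension. To \emph{shrink} a variety is to replace it by a dense Zariski open subset. A property holds at a \emph{very general} point if it holds outside countably many proper closed subsets. A very general fibre of a family is isomorphic, as an abstract scheme, to the geometric generic fibre. A \emph{good minimal model} of $X$ is a projective variety birational to $X$ with terminal singularities and semi-ample canonical divisor.

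\section{Rigidity and finiteness results}
We first show that a family of pencils with fixed critical values is locally trivial on its total space. From this we deduce a rigidity theorem (Theorem \ref{thm:rigid}) and a birational rigidity theorem (Theorem \ref{thm:birigid}). A boundedness argument then turns both into finiteness statements.

\subsection{Pencils with fixed critical values}

\begin{defn}
Let $X$ be a smooth projective variety. A \emph{simple pencil} on $X$ consists of a line bundle $L$ and linearly independent sections $s_0,s_1$ of $L$ such that
\begin{enumerate}
\item $ds_0$ and $ds_1$ are linearly independent at each point of the base locus $B=\{s_0=s_1=0\}$, which may be empty, and
\item every critical point of $f=(s_0:s_1)\colon X\setminus B\to\PP^1$ is a simple singularity in the sense of \cite{AGV}; in particular it is isolated.
\end{enumerate}
It is a \emph{Lefschetz pencil} if $L$ is very ample and the critical points are non-degenerate and lie in distinct fibres.

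An \emph{isocritical family} over a variety $T$ is a smooth projective morphism $g\colon\cX\to T$ with connected fibres, together with a line bundle $\cL$ and sections $s_0,s_1$ of $\cL$, with the following property. On every fibre they define a simple pencil, and all critical values of these pencils lie in one finite set $\Sigma\subset\PP^1(\CC)$.
\end{defn}

\begin{lem}\label{lem:local}
Given an isocritical family, we can shrink $T$ so that it is smooth and the following holds. For every vector field $v$ on an open subset of $T$ there exists, locally on its preimage in the analytic topology, a first-order differential operator $\cL\to\cL$ which annihilates $s_0$ and $s_1$ and whose symbol lifts $v$.
\end{lem}

\begin{proof}
The relative critical scheme of $f$ is quasi-finite over $T$. Shrink $T$ so that $T$ is smooth, this scheme is finite and flat over $T$, and its reduction is \'etale over $T$.

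Near a base point, trivialize $\cL$. Then $s_0$, $s_1$ and coordinates on $T$ are part of a coordinate system, so $v$ has a lift annihilating $s_0$ and $s_1$. Near any other point, trivialize $\cL$ by one of the $s_i$. We then need a lift of $v$ annihilating $f$, which clearly exists if the point is not critical on its fibre.

Near a critical point, the critical locus is a section over $T$ along which the Milnor number and the value of $f$ are constant. The unfolding $f$ is therefore induced from the miniversal unfolding by a map to the stratum where the Milnor number and the critical value are constant. For a simple singularity this stratum is a point \cite{Gab}. Hence there are local coordinates $(x,\tau)$, with $\tau$ coming from $T$, in which $f$ does not depend on $\tau$. This gives the lift.
\end{proof}

\subsection{An application of Le Potier's vanishing theorem}
Consider a simple pencil on an $n$-dimensional variety $X$. Let $J_L$ be the bundle of $1$-jets of $L$. It has rank $n+1$, and $J_L^\vee\otimes L$ is the sheaf of first-order differential operators on $L$. Let
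\[
\Theta=\ker\bigl(J_L^\vee\otimes L\longrightarrow L^{\oplus 2}\bigr)
\]
be the subsheaf of operators annihilating $s_0$ and $s_1$.

\begin{lem}\label{lem:koszul}
If
\begin{equation}\label{eq:van}
H^{k-2}\bigl(X,\textstyle\bigwedge^kJ_L^\vee\otimes L\bigr)=0\qquad\text{for }3\leq k\leq n+1,
\end{equation}
then $H^1(X,\Theta)=0$.
\end{lem}

\begin{proof}
Let $\lambda_0,\lambda_1$ be homogeneous coordinates on $\PP^1$. The $1$-jet of $\lambda_0s_0+\lambda_1s_1$ is a section of $J_L\boxtimes\cO(1)$ on $X\times\PP^1$. Its zeros are the singular points of the members of the pencil, so there are finitely many. Its Koszul complex, twisted so that the terms are
\[
\cK_k=\bigl(\textstyle\bigwedge^kJ_L^\vee\otimes L\bigr)\boxtimes\cO(1-k),
\]
is thus exact at $\cK_k$ for $k\geq1$. In other words, $\cK_{n+1}\to\dots\to\cK_2$ resolves $\cK=\ker(\cK_1\to\cK_0)$. For $k\geq2$ we have
\[
H^{k-1}(\cK_k)=H^{k-2}\bigl(X,\textstyle\bigwedge^kJ_L^\vee\otimes L\bigr)\otimes H^1(\PP^1,\cO(1-k)).
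\]
The second factor vanishes for $k=2$ and the first for $k\geq3$. So $H^1(\cK)=0$. The direct image of $\cK$ on $X$ is $\Theta$, and $H^1(X,\Theta)$ injects into $H^1(\cK)$ by the Leray spectral sequence.
\end{proof}

\begin{lem}\label{lem:van}
Condition \eqref{eq:van} holds in each of the following cases:
\begin{enumerate}
\item $L=A^{\otimes d}$ with $A$ very ample and $d\geq2$;
\item $X\subset\PP^N$ is a complete intersection and $L=\cO_X(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the following form of Le Potier's theorem, which is a special case of \cite[Theorem A]{Man}. If $V$ is a nef vector bundle of rank $r$ and $H$ is an ample line bundle, then $H^i(X,\omega_X\otimes\bigwedge^kV\otimes H)=0$ for $1\leq k\leq r$ and $i>r-k$. For $r=n+1$ and $i=n-k+2$, Serre duality gives
\[
H^{k-2}\bigl(X,\textstyle\bigwedge^kV^\vee\otimes H^{-1}\bigr)=0.
\]
The Leibniz rule identifies first-order operators on $A$ with those on $A^{\otimes d}$, so $J_L\cong J_A\otimes A^{\otimes(d-1)}$. Therefore
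\[
\textstyle\bigwedge^kJ_L^\vee\otimes L\cong\bigwedge^kJ_A^\vee\otimes A^{\otimes(d-k(d-1))}.
\]
The bundle $J_A$ is globally generated, and $k(d-1)-d\geq2d-3>0$ for $k\geq3$. This proves (1).

(2) There is an exact sequence $0\to V\to\cO_X^{N+1}\to J_L\to0$ in which $V$ is a direct sum of powers of $L$. Put $p=n+1-k$. Then $\bigwedge^kJ_L^\vee\otimes L$ is a twist of $\bigwedge^pJ_L$ by a power of $L$. The bundle $\bigwedge^pJ_L$ has a left resolution with terms $\Sym^iV\otimes\bigwedge^{p-i}\cO_X^{N+1}$ for $0\leq i\leq p$. These are sums of powers of $L$, which have no cohomology in degrees $1,\dots,n-1$. Since $1\leq k-2+i\leq n-1$, the assertion follows.
\end{proof}

\begin{thm}\label{thm:rigid}
Suppose that the very general fibre of an isocritical family over $T$ satisfies \eqref{eq:van}. Then, after shrinking $T$, all its fibres $(X,L,s_0,s_1)$ are isomorphic.
\end{thm}

\begin{proof}
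Let $\Theta_\cX$ be the coherent sheaf of first-order operators on $\cL$ annihilating $s_0$ and $s_1$. After shrinking $T$, Lemma \ref{lem:local} gives an exact sequence
\[
0\to\Theta_{\cX/T}\to\Theta_\cX\to g^*\cT_T\to0,
\]
where $\cT$ denotes the tangent sheaf. By generic flatness, we may assume that $\Theta_{\cX/T}$ is flat over $T$ and restricts to $\Theta$ on each fibre. By Lemma \ref{lem:koszul}, we may then assume that $R^1g_*\Theta_{\cX/T}=0$ and that $T$ is affine.

Every vector field on $T$ now lifts to a global section of $\Theta_\cX$. As $g$ is proper, such a section can be integrated for a short time near any fibre. Its flow gives isomorphisms between fibres, compatible with $\cL$, $s_0$ and $s_1$, and these are algebraic by GAGA. Each isomorphism class is thus open in the connected manifold $T(\CC)$, so there is only one.
\end{proof}

\subsection{Birational rigidity}
The purpose of this subsection is to prove the following theorem.

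\begin{thm}\label{thm:birigid}
Suppose that the very general fibre $(X,L,s_0,s_1)$ of an isocritical family over $T$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $X$ has a good minimal model;
\item[(b)] $K_X+2L$ is big.
\end{enumerate}
Then, after shrinking $T$, all fibres of $\cX\to T$ are birational to one another.
\end{thm}

We need two known results. For the first, let $h\colon Z\to C$ be a surjective morphism from a smooth projective variety to a smooth projective curve. Its fibres need not be connected. Let $S\subset C$ be a finite set outside which $h$ is smooth, and assume that the reduced divisor $\Pi=h^{-1}(S)$ has normal crossings. The sheaves $\cH^{p,q}=R^qh_*\Omega^p_{Z/C}(\log\Pi)$ are locally free \cite{Ste}. Let $\theta\colon\cH^{p,q}\to\cH^{p-1,q+1}\otimes\Omega^1_C(\log S)$ be the connecting map of
\begin{equation}\label{eq:taut}
0\to\Omega^{p-1}_{Z/C}(\log\Pi)\otimes h^*\Omega^1_C(\log S)\to\Omega^p_Z(\log\Pi)\to\Omega^p_{Z/C}(\log\Pi)\to0.
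\end{equation}
Over $C\setminus S$ it is the cup product with the Kodaira--Spencer class.

\begin{thm}[{\cite[Proposition 1.3]{VZ}}]\label{thm:neg}
Let $N$ be a line bundle of positive degree on $C$. If $e\colon N\to\cH^{p,q}$ satisfies $\theta\circ e=0$, then $e=0$. \qed
\end{thm}

When $Z$ is disconnected, we apply this to each component. The second result is the case of a one-dimensional base in \cite[Theorem 1.1]{Kaw} and \cite[Theorem 9.9]{KP}.

\begin{thm}[Kawamata, Kov\'acs--Patakfalvi]\label{thm:pos}
Let $g\colon\cY\to\Tb$ be a surjective morphism with connected fibres from a smooth projective variety to a smooth projective curve, and let $G$ be a very general fibre. Let $\Delta$ be a $\QQ$-divisor on $\cY$ with simple normal crossings and coefficients in $[0,1)$. Assume either that $\Delta=0$ and $G$ has a good minimal model, or that $K_G+\Delta|_G$ is big. Then all but finitely many fibres of $g$ are birational to one another, or
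\[
\kappa(\cY,K_{\cY/\Tb}+\Delta)\geq\kappa(G,K_G+\Delta|_G)+1.
\]
\end{thm}

Now consider an isocritical family of relative dimension $n\geq2$ over a smooth curve $T$. Blowing up the base locus gives a smooth family $\cY_T\to T$ with a morphism $f\colon\cY_T\to\PP^1$. The exceptional divisor is the product of the base locus with $\PP^1$, so it is smooth over $\PP^1\times T$.

We apply semistable reduction (\cite{KKMS}, see also \cite[Theorem 7.17]{KM}) to a compactification of $\cY_T$ on which $f$ is a morphism. After a finite base change and shrinking $T$, we obtain a smooth projective compactification $\cY$ of $\cY_T$ and morphisms
\[
f\colon\cY\to\PP^1,\qquad g\colon\cY\to\Tb.
\]
Here $\Tb$ is the smooth completion of $T$, and if $\cE$ is the closure of the exceptional divisor, then $\cE+g^*\tau$ is reduced with simple normal crossings for every $\tau\in\Tb$. We shrink $T$ further so that Lemma \ref{lem:local} applies, and put
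\[
M=\omega_{\cY/\Tb}(\cE)\otimes f^*\cT_{\PP^1}.
\]

\begin{prop}\label{prop:key}
Let $F=f^*\lambda_*$ and $G=g^*\tau_*$ be fibres of $f$ and $g$. Then
\[
H^0\bigl(\cY,M^{\otimes m}(-\cE-F-G)\bigr)=0\qquad\text{for all }m\geq1.
\]
\end{prop}

\begin{proof}
Suppose that $s$ is a non-zero section of $M^{\otimes m}$ whose divisor is at least $\cE+F+G$.

\emph{Step 1. Extracting a root of $s$.}
Choose finite covers $\gamma\colon C\to\PP^1$ and $\gamma'\colon C'\to\Tb$ by smooth projective curves, with points $c_*$ over $\lambda_*$ and $c'_*$ over $\tau_*$ of ramification index $m$. Normalize $\cY$ in a sufficiently large finite extension of its function field and resolve singularities. This gives a smooth projective variety $\cZ$, a generically finite surjection $\psi\colon\cZ\to\cY$, morphisms $h\colon\cZ\to C$ and $h'\colon\cZ\to C'$ lifting $f\psi$ and $g\psi$, and a section $\eta$ of $\psi^*M$ with $\eta^m=\psi^*s$. By construction,
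\begin{equation}\label{eq:div}
\operatorname{div}(\eta)\geq\tfrac1m\psi^*\cE+h^*c_*+h'^*c'_*.
\end{equation}
The pull-back of a logarithmic form has at most simple poles, and $\eta$ vanishes on every divisor lying over $\cE$. So
\[
\rho(\alpha)=\eta\cdot\psi^*\alpha
\]
sends $M^{-1}$-valued forms with logarithmic poles along $\cE$ to regular forms with values in $\cO(-h^*c_*-h'^*c'_*)$. The same is true on general fibres of $h$, $h'$ and $(h,h')$.

Let $U\subset C\times C'$ be a small dense open subset, over which $(h,h')$ is smooth and on which $\gamma\times\gamma'$ is \'etale with image in $(\PP^1\setminus\Sigma)\times T$. On the fibres of $(f,g)$ over this image, $M$ restricts to the sheaf of logarithmic $(n-1)$-forms. Hence, for $u=(c,c')\in U$, we get a regular $(n-1)$-form $\eta_u=\rho(1)$ on the fibre $Z_u$. Let
\[
\beta(u)\in H^1(Z_u,\Omega^{n-2}_{Z_u})\otimes\Omega^1_{C'}|_{c'}
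\]
be its cup product with the Kodaira--Spencer class of $h^{-1}(c)\to C'$. Then $\beta$ is a section of a vector bundle on $U$. In Steps 2 and 3 we prove that $\beta=0$.

\emph{Step 2. Kodaira--Spencer classes without poles.}
Fix a general point $c'\in C'$, put $\tau=\gamma'(c')$, and let $v$ be a vector field near $\tau$ with $v(\tau)\neq0$. Write $Y=g^{-1}(\tau)$ and $E=\cE\cap Y$. On $Y$, the differential $df$ is a section of the rank $n$ bundle $\Omega^1_Y(\log E)\otimes f^*\cT_{\PP^1}$. It has no zeros on $E$, because $f|_E$ is smooth, and finitely many zeros elsewhere. Its Koszul complex is therefore exact in degrees less than $n$. Let $\Omega^p_f$ be the cokernel of
\[
df\wedge{}\colon\Omega^{p-1}_Y(\log E)\otimes f^*\Omega^1_{\PP^1}\to\Omega^p_Y(\log E),
\]
with $\Omega_f^0=\cO_Y$ and $\Omega^{-1}_f=0$. For $0\leq p\leq n$ we obtain exact sequences on all of $Y$,
\begin{equation}\label{eq:kahler}
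0\to\Omega_f^{p-1}\otimes f^*\Omega^1_{\PP^1}\to\Omega^p_Y(\log E)\to\Omega^p_f\to0.
\end{equation}

Let $\cT_f$ be the sheaf of vector fields on $Y$ which are tangent to $E$ and annihilate $f$. Contraction identifies $\cT_f\otimes\omega_Y(E)$ with the kernel of $df\wedge{}$ on $\Omega_Y^{n-1}(\log E)$. By exactness, this kernel is $\Omega_f^{n-2}\otimes f^*\Omega^1_{\PP^1}$. Thus
\begin{equation}\label{eq:contr}
\cT_f\cong\Omega_f^{n-2}\otimes M^{-1}|_Y.
\end{equation}

The symbols of the operators in Lemma \ref{lem:local} are tangent to the base locus. They give local lifts of $v$ to $\cY_T$ which are tangent to $\cE$ and annihilate $f$. The differences of these lifts define, by GAGA, a class $\xi_1\in H^1(Y,\cT_f)$. Using \eqref{eq:contr} and applying the connecting maps of twists of \eqref{eq:kahler} repeatedly, we obtain classes
\[
\xi_j\in H^j\bigl(Y,\Omega_f^{n-1-j}\otimes M^{-1}\otimes f^*(\Omega^1_{\PP^1})^{\otimes(j-1)}\bigr),\qquad1\leq j\leq n.
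\]
Note that $\xi_n=0$.

\emph{Step 3. Negativity along $\PP^1$.}
Let $Z=h'^{-1}(c')$. As $c'$ is general, $Z$ is smooth and each of its components dominates $C$. Choose a finite set $S\subset C$ outside which $h|_Z$ is smooth, and blow up $Z$ over $S$ so that Theorem \ref{thm:neg} applies. The line bundles
\[
N_j=\gamma^*\cT_{\PP^1}^{\otimes(j-1)}\otimes\cO_C(c_*),\qquad j\geq1,
\]
have positive degree. The map $\rho$ sends \eqref{eq:kahler}, tensored with $M^{-1}$, to \eqref{eq:taut}, tensored with $\cO(-h^*c_*)$. It therefore sends $\xi_j$ to a class which defines a homomorphism
\[
e_j\colon N_j\to\cH^{n-1-j,j}.
\]
By naturality of connecting maps, $\theta\circ e_j$ is obtained from $e_{j+1}$ through the inclusion $\gamma^*\Omega^1_{\PP^1}\subset\Omega^1_C(\log S)$. Since $e_n=0$, Theorem \ref{thm:neg} gives successively $e_{n-1}=0,\dots,e_1=0$.

Let $c\in C$ be general and put $\lambda=\gamma(c)$. The restriction of $\xi_1$ to the fibre of $Y$ over $\lambda$ is the logarithmic Kodaira--Spencer class, evaluated at $v$, of the family $f^{-1}(\lambda)\to\Tb$ with boundary $\cE\cap f^{-1}(\lambda)$. Under \eqref{eq:contr}, this class is, up to sign, the image of $1$ under the connecting map for the sequence of $M^{-1}$-valued logarithmic $(n-1)$-forms of that family. The map $\rho$ sends this sequence to the sequence of $(n-1)$-forms of $h^{-1}(c)\to C'$, and sends $1$ to $\eta_{(c,c')}$. Hence $e_1(c)=\pm\beta(c,c')(v)$. It follows that $\beta$ vanishes on a dense subset of $U$, so $\beta=0$.

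\emph{Step 4. Negativity along $\Tb$.}
Now fix a general point $c\in C$, and put $V=f^{-1}(\gamma(c))\subset\cY$ and $W=h^{-1}(c)\subset\cZ$. Both are smooth. For every $\tau\in\Tb$, the divisor $(\cE+g^*\tau)|_V$ is reduced with simple normal crossings. For $\tau\in T$ this holds because $\gamma(c)\notin\Sigma$, and for the finitely many other $\tau$ it follows from Bertini's theorem.

Choose a finite set $S_0\subset\Tb$, with reduced preimage $S'\subset C'$, such that $\gamma'$ is \'etale and $h'|_W$ is smooth outside $S'$. Blow up $W$ over $S'$ so that the reduced preimage $\Pi'$ of $S'$ has normal crossings. We have
\[
M|_V=\Omega^n_V\bigl(\log(\cE+g^*S_0)|_V\bigr)\otimes g^*\Omega^1_{\Tb}(\log S_0)^{-1}
\]
and $\gamma'^*\Omega^1_{\Tb}(\log S_0)=\Omega^1_{C'}(\log S')$. Pulling back logarithmic forms and using \eqref{eq:div}, we see that $\eta$ gives a non-zero section of
\[
\Omega^n_W(\log\Pi')\otimes h'^*\bigl(\Omega^1_{C'}(\log S')^{-1}(-c'_*)\bigr)=\Omega^{n-1}_{W/C'}(\log\Pi')\otimes h'^*\cO_{C'}(-c'_*).
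\]
This is a non-zero map $\cO_{C'}(c'_*)\to h'_*\Omega^{n-1}_{W/C'}(\log\Pi')$. Its composition with $\theta$ is generically $\beta(c,\cdot)$, hence zero. This contradicts Theorem \ref{thm:neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birigid}]
For $n=1$ condition \eqref{eq:van} is empty and Theorem \ref{thm:rigid} applies. So let $n\geq2$.

Suppose first that $T$ is a curve. Shrinking and finite base change do not affect the conclusion, so we may use the model $\cY$ above. Let $G$ be a very general fibre of $g$, and let $\pi\colon G\to X$ be the blow-down, with exceptional divisor $E$. Then $K_G=\pi^*K_X+E$ and $\pi^*L\sim E+F|_G$.

In case (a), put $\Delta=0$. In case (b), choose a rational number $0<a<1$ such that $K_X+(1+a)L$ is big, and put
\[
\Delta=a\cE+\tfrac{1+a}{2}(F_1+F_2),
\]
where $F_1,F_2$ are general fibres of $f$. Then $K_G+\Delta|_G\sim_\QQ\pi^*(K_X+(1+a)L)$ is big. In both cases Theorem \ref{thm:pos} applies.

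Write $D=K_{\cY/\Tb}+\Delta$. If the conclusion fails, then $\kappa(\cY,D)>\kappa(G,D|_G)$. For large and divisible $m$, the restriction $H^0(\cY,mD)\to H^0(G,mD|_G)$ is then not injective, so $mD-G$ has a non-zero section. Moreover, $M-D$ is $\QQ$-linearly equivalent to $\cE+2F$ in case (a), and to $(1-a)(\cE+F)$ in case (b). So $m(M-D)-\cE-F$ also has a non-zero section for such $m$. The product of the two sections contradicts Proposition \ref{prop:key}.

Now let $\dim T>1$. The pairs of points of $T$ with birational fibres form a countable union of constructible sets $R_i\subset T\times T$, as one sees by parametrizing graphs of birational maps by relative Hilbert schemes. Suppose that no $R_i$ is dense. Choose a very general pair $(\tau,\tau')$, in particular outside the closure of every $R_i$, and an irreducible curve $\Gamma\subset T$ through $\tau$ and $\tau'$. The hypothesis of the theorem holds over $\Gamma$, but a very general point of $\Gamma\times\Gamma$ lies in no $R_i$. This contradicts the case of curves. So some $R_i$ contains a dense open subset of $T\times T$. Restricting to a general slice $\{\tau\}\times T$ proves the theorem.
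\end{proof}

\subsection{Boundedness}
The next statement extends \cite[Corollaries 2.7 and 2.8]{Jav} beyond complete intersections. It is not needed for the theorems of the introduction.

\begin{cor}\label{cor:finite}
Let $\Sigma\subset\PP^1(\CC)$ be finite. Consider all smooth projective varieties, of any dimension, equipped with a Lefschetz pencil whose critical values lie in $\Sigma$.
\begin{enumerate}
\item Those which are not uniruled fall into finitely many birational classes.
\item Those whose pencil has level $d$ for some $d\geq2$ fall, together with their pencils, into finitely many isomorphism classes.
\end{enumerate}
\end{cor}

\begin{proof}
The number of critical points is $\delta=c_{n+1}(J_L\boxtimes\cO(1))=c_n(J_L)$, and $\delta\leq\#\Sigma$. We bound the dimension and the degree in terms of $\delta$.

In case (2), write $L=A^{\otimes d}$. Since $J_A$ is globally generated,
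\[
\delta=\sum_{i=0}^n(n+1-i)(d-1)^{n-i}\,c_i(J_A)\cdot A^{n-i}\geq(n+1)(d-1)^nA^n.
\]
This bounds $n$, $d$ and $A^n$.

In case (1), embed $X$ in $\PP^N$ by $L$. We use projective duality \cite[Chapter 1]{GKZ}. As $X$ is not covered by lines, its dual $X^\vee$ is a hypersurface, of degree $\delta$, and the Gauss map $X^\vee\dashrightarrow X$ is given by forms of degree $\delta-1$. Let $W$ be the intersection of $X^\vee$ with a general linear space $\Lambda$ of dimension $n+1$. The hyperplanes tangent to $X$ at a general point form a linear space of dimension $N-n-1$, which meets $\Lambda$ in one point. So $W\dashrightarrow X$ is birational, and $L^n\leq\delta(\delta-1)^n$. Hypersurfaces of degree at most $n+1$ in $\PP^{n+1}$ are uniruled, so also $n\leq\delta-2$.

Non-degenerate smooth subvarieties of projective space of bounded dimension and degree form a bounded family. Being a Lefschetz pencil with critical values in $\Sigma$ is a constructible condition, and uniruledness is constant in connected smooth projective families \cite[IV.1.10]{Kol}. In each case our pencils are therefore the fibres of finitely many isocritical families. Apply Theorem \ref{thm:rigid} and Lemma \ref{lem:van} in case (2). In case (1), $K_X$ is pseudo-effective by \cite{BDPP}, so $K_X+2L$ is big and Theorem \ref{thm:birigid} applies. Noetherian induction on the bases completes the proof.
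\end{proof}

\section{Descent to $\Qbar$}
We now convert rigidity into statements about fields of definition. For $\sigma\in\Aut(\CC)$, we write $X^\sigma$ for the base change of $X$ along $\sigma$.

\begin{thm}\label{thm:descent}
Let $(L,s_0,s_1)$ be a simple pencil on a smooth projective variety $X$, with critical values in $\PP^1(\Qbar)$.
\begin{enumerate}
\item If \eqref{eq:van} holds, then $(X,L,s_0,s_1)$ can be defined over $\Qbar$.
\item If $K_X+2L$ is big, or if $X$ has a good minimal model, then $X$ is birationally defined over $\Qbar$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma\subset\PP^1(\Qbar)$ be the set of critical values. Spread out $(X,L,s_0,s_1)$ over a finitely generated $\Qbar$-subalgebra of $\CC$, with spectrum $T_0$. The given pencil is the fibre at a point $\tau\in T_0(\CC)$ lying over the generic point of $T_0$.

After shrinking $T_0$, the family is smooth and projective with connected fibres, the base locus is transversal, and the critical scheme is finite over $T_0$ and maps into $\Sigma$. The Milnor numbers are then bounded, so simplicity of the critical points is a constructible condition on jets of bounded order. Shrinking again, we obtain an isocritical family over $T=T_0\otimes\CC$.

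The points of $T_0(\CC)$ over the generic point are the conjugates of $\tau$ under $\Aut(\CC/\Qbar)$. They form the complement of countably many proper closed subsets of $T$, and their fibres are conjugates of the given pencil. The hypotheses are invariant under conjugation, so Theorem \ref{thm:rigid}, respectively Theorem \ref{thm:birigid}, applies. The resulting dense open subset of $T$ contains both a conjugate $\tau^\sigma$ and a point of $T_0(\Qbar)$. Thus the conjugate pencil is isomorphic to one defined over $\Qbar$ in case (1), and $X^\sigma$ is birational to a variety defined over $\Qbar$ in case (2). Applying $\sigma^{-1}$ gives the theorem.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $X$ be a smooth projective variety with $K_X$ nef. If $X$ is birationally defined over $\Qbar$, then it can be defined over $\Qbar$.
\end{lem}

\begin{proof}
By a criterion of Gonz\'alez-Diez \cite[Criterion 1]{GD06}, a projective variety can be defined over $\Qbar$ once its conjugates under $\Aut(\CC)$ form countably many isomorphism classes. The conjugates of $X$ lie in finitely many birational classes. So it suffices to show that only countably many smooth projective $X'$ with $K_{X'}$ nef are birational to a given one, say $X$.

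Such an $X'$ is isomorphic to $X$ in codimension one \cite[Theorem 3.52]{KM}. Hence $X'=\operatorname{Proj}\bigoplus_mH^0(X,mD')$, where $D'$ is the transform of an ample divisor on $X'$. Suppose that two models $X',X''$ give algebraically equivalent divisors $D',D''$. Then the transform of $D''$ on $X'$ is ample, so $X'\cong X''$. As the N\'eron--Severi group of $X$ is countable, we are done.
\end{proof}

\section{Lefschetz functions: proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

\begin{defn}
A \emph{Lefschetz function} on a smooth projective variety $X$ is a composite $\varphi\circ f$, where $f\colon X\dashrightarrow\PP^1$ is a Lefschetz pencil and $\varphi\colon\PP^1\to\PP^1$ is non-constant. Its critical values are those of $\varphi$ together with the images under $\varphi$ of those of $f$.
\end{defn}

We recall the following argument from \cite{GD08,Jav}.

\begin{lem}\label{lem:belyi}
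A smooth projective variety has a Lefschetz function of level $d$ with at most three critical values if and only if it has a Lefschetz pencil of level $d$ with critical values in $\PP^1(\Qbar)$. Both exist, for every $d\geq1$, if the variety can be defined over $\Qbar$.
\end{lem}

\begin{proof}
Given such a pencil, Belyi's algorithm \cite{Belyi} provides a map $\varphi$ which is unramified outside $\{0,1,\infty\}$ and sends the critical values of the pencil into this set.

Conversely, we may assume that the critical values of $\varphi\circ f$ lie in $\{0,1,\infty\}$. The cover $\varphi$ then descends to $\Qbar$, so $\varphi\circ\mu\in\Qbar(z)$ for some $\mu\in\Aut(\PP^1)$. The critical values of the Lefschetz pencil $\mu^{-1}\circ f$ lie in $(\varphi\circ\mu)^{-1}\{0,1,\infty\}\subset\PP^1(\Qbar)$.

The last assertion follows from the existence of Lefschetz pencils over $\Qbar$ \cite[Expos\'e XVII]{SGA7}.
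\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $(1)\Rightarrow(2)$, apply Lemma \ref{lem:belyi} to a smooth projective model over $\Qbar$. Conversely, let $X'$ be the model in (2). By Lemma \ref{lem:belyi} it has a Lefschetz pencil $(L,s_0,s_1)$ with algebraic critical values. Since $X'$ is not uniruled, $K_{X'}$ is pseudo-effective \cite{BDPP}. So $K_{X'}+2L$ is big, and Theorem \ref{thm:descent}(2) gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:belyi}, it remains to show that $X$ can be defined over $\Qbar$ if it has a Lefschetz pencil $(L,s_0,s_1)$ of level $d$ with algebraic critical values. By Theorem \ref{thm:descent}(1), it is enough that \eqref{eq:van} holds. For $d\geq2$ this is Lemma \ref{lem:van}(1).

Let $X$ be a complete intersection of dimension $n$ and let $L$ be any very ample line bundle. If $n=1$, then \eqref{eq:van} is empty. If $n\geq3$, then $L$ is a positive power of $\cO_X(1)$ by the Lefschetz theorem, and Lemma \ref{lem:van} applies.

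If $n=2$, then \eqref{eq:van} reads $H^1(X,-K_X-2L)=0$. We may assume that $X$ is neither $\PP^2$ nor a Hirzebruch surface, as these are defined over $\QQ$. Since $H^1(X,\cO_X)=0$, the surface $X$ is then not a $\PP^1$-bundle, and every $K_X$-negative extremal ray is spanned by a $(-1)$-curve. By the cone theorem $K_X+L$ is nef. So $K_X+2L$ is ample, and Kodaira vanishing applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $(1)\Rightarrow(2)$, blow up the base locus of a Lefschetz pencil on a smooth projective model over $\Qbar$. A morphism as in (2) is a simple pencil with empty base locus, so $(2)\Rightarrow(1)$ follows from Theorem \ref{thm:descent}(2). The last assertion is Lemma \ref{lem:minimal}.
\end{proof}

\begin{cor}\label{cor:three}
In dimension at most three, Theorem \ref{thm:A} holds for all varieties which are not birationally ruled.
\end{cor}

\begin{proof}
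Uniruled curves and surfaces are ruled. So consider a non-ruled smooth projective threefold $X$ with a Lefschetz pencil whose critical values are algebraic. By Theorem \ref{thm:descent}(2), we may assume that $K_X+2L$ is not big. By adjunction theory \cite[Sections 7.2 and 7.3]{BS}, the variety $X$ is then $\PP^3$, a quadric, a scroll over a curve or a surface, a quadric fibration over a curve, or a del Pezzo threefold with $K_X=-2L$. All but the last are ruled. A del Pezzo threefold with $L$ very ample is rational or a cubic hypersurface \cite[Chapter 3]{IP}. So $X$ is a cubic, and Theorem \ref{thm:B} applies.
\end{proof}

We finish with the examples announced in the introduction.

\begin{opm}\label{ex:blowup}
\emph{Statement $(*)$ fails for varieties of general type in every dimension $n\geq3$.}
Over $\Qbar$, choose a smooth projective $n$-fold $X_0$ with ample canonical bundle, a very ample line bundle $A$, and a Lefschetz pencil in $|2A|$. The base locus has dimension $n-2>0$, so it contains a complex point $p\notin X_0(\Qbar)$. Let $\pi\colon X\to X_0\otimes\CC$ be the blow-up of $p$, with exceptional divisor $E_p$.

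The line bundle $L=2\pi^*A-E_p$ is very ample, and $s_0,s_1$ induce sections of $L$. These restrict to independent linear forms on $E_p\cong\PP^{n-1}$, so no member of their pencil is singular at a point of $E_p$. They therefore form a Lefschetz pencil on $X$ with the same algebraic critical values as before.

Suppose that $X$ could be defined over $\Qbar$. Then so could its canonical model, together with the image of the exceptional locus. This is the pair $(X_0\otimes\CC,p)$. Complex isomorphisms between canonically polarized varieties over $\Qbar$ are defined over $\Qbar$, as they form a finite scheme. So $p$ would be algebraic, a contradiction.
\end{opm}

\begin{opm}\label{ex:ruled}
\emph{Theorem \ref{thm:A} fails for uniruled varieties, even if $K_X+2L$ is semi-ample of Iitaka dimension $n-1$.}
Let $n\geq3$, and choose $e\geq n+2$ so large that the forms of degree $e-2$ on $\PP^n$ span a space of dimension greater than $(n+1)^2$. Let $\{P=0\}\subset\PP^n$ be a smooth hypersurface of degree $e$ over $\Qbar$. In general coordinates $x_0,\dots,x_n$ over $\Qbar$, the sections
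\[
s_0=ux_0+vx_1,\qquad s_1=ux_2+vx_3
\]
of $L=\cO(1,1)$ form a Lefschetz pencil on $\{P=0\}\times\PP^1$. Put $Q=x_0x_3-x_1x_2$, and choose a form $R$ of degree $e-2$ over $\Qbar$ such that $QR$ is not in the span of the $x_i\,\partial P/\partial x_j$. Define
\[
W_t=\{P+tQR=0\},\qquad X_t=W_t\times\PP^1.
\]

Let $t$ be transcendental. By openness, $W_t$ is smooth and $s_0,s_1$ form a Lefschetz pencil on $X_t$. The member $\lambda_0s_0+\lambda_1s_1=0$ is singular exactly when $W_t$ is not transversal to the linear space
\[
\lambda_0x_0+\lambda_1x_2=\lambda_0x_1+\lambda_1x_3=0.
\]
This depends only on the restriction of $P+tQR$ to that space, on which $Q$ vanishes. So the critical values are the same as for $t=0$, and are algebraic. Moreover, $K_{X_t}+2L$ is the pull-back of the ample line bundle $\cO_{W_t}(e-n+1)$.

By the choice of $R$, the family $W_t$ gives a non-constant map, defined over $\Qbar$, to the moduli space of smooth hypersurfaces. So the moduli point of $W_t$ is not algebraic. As $H^1(W_t,\cO)=0$, the bundle $\cO(1)$ would descend to any model of $W_t$ over $\Qbar$, so there is no such model. Finally, the canonical ring of $W_t$ is $\bigoplus_mH^0(X_t,\Sym^m\Omega^{n-1}_{X_t})$, a birational invariant of $X_t$ whose formation commutes with extension of the ground field. Hence $X_t$ is not birationally defined over $\Qbar$.
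\end{opm}

\begin{opm}\label{ex:quartic}
\emph{Theorem \ref{thm:C} fails for arbitrary isolated critical points.}
For transcendental $t$, consider the K3 surface
\[
x^4+tx^2y^2+y^4+z^4+w^4=0
\]
and blow up the four base points of the pencil $(z:w)$. The resulting morphism to $\PP^1$ has four critical points, of the unimodal type $X_9$, and its critical values are given by $z^4+w^4=0$. Since $x^2y^2$ is not in the Jacobian ideal of the Fermat quartic, the argument of Remark \ref{ex:ruled} shows that the K3 surface cannot be defined over $\Qbar$. By Lemma \ref{lem:minimal}, it is not birationally defined over $\Qbar$ either. A similar non-rigid family of quintic threefolds appears in \cite[Section 4]{SYZ}.
\end{opm}

\begin{opm}\label{rem:open}
We do not know whether Corollary \ref{cor:three} holds in dimension at least four. By our results, a counterexample would be uniruled but not ruled, would not be a complete intersection, and would carry a pencil for which $K_X+2L$ is not big and $L$ is not a proper power of a very ample line bundle.
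\end{opm}

\end{document}
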